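\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

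\begin{document}

\title{The least degree of an automorphism of $k[[t]]$ of order $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$, and let $\sigma$ be an
automorphism of $k[[t]]$ of order $p^n$. We prove that the iterates of
$\sigma(t)$ generate an extension of $k(t)$ of degree at least
$1+(p-1)(p^{2n-2}-1)/(p+1)$. Over an algebraically closed field this bound is
attained for all $p$ and $n$, and we determine the conjugacy classes that attain
it. For $n=2$ we give explicit representatives over every $k$. We also show that
the classification of almost rational automorphisms by Bleher, Chinburg, Poonen
and Symonds remains true when only $\sigma(t)$ is assumed to lie in an
Artin--Schreier extension of $k(t)$. The degree bound does not extend in this
way: there is a series of order $9$ that has degree $4$ over $\F_3(t)$.
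\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and write $\Aut(k[[t]])$ for
the group of $k$-algebra automorphisms of $k[[t]]$. By theorems of
Harbater~\cite{Ha} and of Katz and Gabber~\cite{Ka}, an element $\sigma$ of
finite order in this group extends to an automorphism of a curve, its
Harbater--Katz--Gabber (HKG) curve. After conjugation, then, $\sigma(t)$ is
algebraic over $k(t)$. This paper is about how small its degree can be when
$\sigma$ has order $p^n$.

There are two degrees to consider. Sections~\ref{s:introD} and~\ref{s:introp2}
concern the field generated by all the iterates of $\sigma(t)$, and the main
result there is Theorem~\ref{T:main}. Section~\ref{s:introd} concerns the field
generated by $\sigma(t)$ alone. Throughout, $\wp(a)=a^p-a$.

\subsection{The least degree in order $p^n$}
\label{s:introD}

\begin{definition}
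For $\sigma\in\Aut(k[[t]])$ of finite order, put
\[
L_\sigma=k(t,\sigma(t),\sigma^2(t),\dots),\qquad
D(\sigma)=[L_\sigma:k(t)],\qquad d(\sigma)=[k(t,\sigma(t)):k(t)].
\]
\end{definition}

Bleher, Chinburg, Poonen and Symonds call $\sigma$ \defi{almost rational} if
$L_\sigma$ is a $\Z/p\Z$ Artin--Schreier extension of $k(t)$. Their main theorem
\cite[Theorem~1.2]{BCPS} says that an almost rational automorphism of order
$p^n>p$ has order $4$, and that the conjugacy classes containing one are indexed
by $k/\wp(k)$. The first assertion comes from the inequality
\cite[Theorem~5.1(c)]{BCPS}
\begin{equation}
\label{E:old}
D(\sigma)\ge 1+\sqrt{\frac{p(p^n-1)(p^{n-1}-1)}{2(p+1)}},
\end{equation}
which to our knowledge has not been improved since. We replace it by the exact
bound. Set
\[
e_n=\frac{p^{2n-2}-1}{p+1},\qquad m_n=pe_n+1,\qquad \delta_n=(p-1)e_n+1 .
\]
Say that $\sigma$ of order $p^n$ has \defi{minimal breaks} if its upper
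ramification breaks are $1,p,\dots,p^{n-1}$. Such elements exist for all $p$ and
$n$ (Section~\ref{s:breaks}).

\begin{theorem}
\label{T:main}
Let $\sigma\in\Aut(k[[t]])$ have order $p^n$, where $n\ge1$.
\begin{enumerate}[\upshape (a)]
\item We have
\[
D(\sigma)\ \ge\ \delta_n=1+\frac{p-1}{p+1}\,\bigl(p^{2n-2}-1\bigr),
\]
and equality is possible only if $\sigma$ has minimal breaks.
\item If $\sigma$ has minimal breaks, then there is a finite extension $k'$ of
$k$ such that $\sigma$ is conjugate in $\Aut(k'[[t]])$ to an element $\sigma'$
with $D(\sigma')=\delta_n$.
\end{enumerate}
\end{theorem}

For fixed $p$, the number $\delta_n$ grows like the square of the right side
of~\eqref{E:old}. Here are the first values.
\[
\begin{array}{l|cccccc}
p^n & 4&8&16&9&27&25\\ \hline
\text{bound \eqref{E:old}, rounded up} & 2&4&7&4&10&8\\
\delta_n & 2&6&22&5&41&17
\end{array}
\]

Part~(a) follows from a short argument with traces. Part~(b) takes more work,
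since it asks for a function of the least conceivable degree on a very special
curve. For $p=2$ this is an equality case of the Castelnuovo--Severi inequality.
Ballico, Keem and Park~\cite{BKP} construct double covers for which that
inequality is sharp, but in our problem the cover is prescribed.

\begin{remark}
No extension of $k$ is needed in (b) when $n\le2$. We do not know whether one is
ever needed when $n\ge3$. Over $k$ itself one can always reach
$D(\sigma')<\frac{p}{p-1}\delta_n$; see Remark~\ref{R:overk}.
\end{remark}

\subsection{Automorphisms of order $p^2$}
\label{s:introp2}

Klopsch~\cite{Kl} gave formulas for the elements of order $p$, and
Lubin~\cite{Lu} described the conjugacy classes of order $p^n$ over finite fields
by class field theory. Formulas in order $4$ are due to Jean, to Chinburg and
Symonds~\cite{CS}, and to Scherr and Zieve. Byszewski, Cornelissen and
Tijsma~\cite{BCT} survey this work, and use Witt vectors to obtain equations and
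automata in orders $4$ and $8$. The series below also come from Witt vectors; the
point is the choice of uniformizer.

Let $C(A,B)=((A+B)^p-A^p-B^p)/p\in\Z[A,B]$. For $c\in k$, define a monic
polynomial of degree $(p-1)^2+1$ by
\[
g_c(w)=w\,C(1,w^{p-1}-1)+c\,(w^{p-1}-1)^{p-1}.
\]

\begin{theorem}
\label{T:p2}
For $c\in k$, let $w$ be the unique solution in $k((t))-k[[t]]$ of
$t^pg_c(w)=w^{(p-1)^2}-t^{p-1}$, and put
\[
\rho_c(t)=\frac{t\,(w+1)^{p-1}}{w^{p-1}+t\,C(w,1)} .
\]
\begin{enumerate}[\upshape (a)]
\item The automorphism $\rho_c$ has order $p^2$ and minimal breaks, and
$D(\rho_c)=(p-1)^2+1$.
\item Every element of $\Aut(k[[t]])$ of order $p^2$ with minimal breaks is
conjugate to some $\rho_c$, and $c$ is unique modulo $\wp(k)$.
\item If $\sigma$ has order $p^n$ with $n\ge2$, and $D(\sigma)\le(p-1)^2+1$, then
$\sigma$ is conjugate to some $\rho_c$.
\end{enumerate}
\end{theorem}

Since $(p-1)^2+1\ge p$, with equality only for $p=2$, this contains the
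classification of~\cite{BCPS}, with different representatives.

\subsection{Conditions on $\sigma(t)$ alone}
\label{s:introd}

The degree $d(\sigma)$ can be much smaller than $D(\sigma)$. For example, the
equation $\wp(\sigma(t))=\wp(t)/(1+\wp(t))$ defines an element of order $p$ with
$d(\sigma)=p$ and $D(\sigma)=p^{p-1}$.

\begin{question}
Do the results above hold when the hypotheses are placed on $\sigma(t)$ only?
\end{question}

For the classification of almost rational automorphisms, they do.

\begin{theorem}
\label{T:AS}
Let $\sigma\in\Aut(k[[t]])$ have order $p^n$ with $n\ge2$. If $\sigma(t)$ lies in
a $\Z/p\Z$ Artin--Schreier extension of $k(t)$, then $p=n=2$ and $\sigma$ is
conjugate to some $\rho_c$.
\end{theorem}

The inequality $d(\sigma)\ge\delta_n$, on the other hand, is false. For $p=3$ we
have $\delta_2=5$.

\begin{theorem}
\label{T:nine}
The equation
\[
(s-t)^2=(s+t)(s+t-st)^3
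\]
has a unique solution $s=\sigma(t)=t+t^2+\cdots$ in $\F_3[[t]]$. The automorphism
$\sigma$ has order $9$, and $d(\sigma)=4$ and $D(\sigma)=12$.
\end{theorem}

We do not determine the least value of $d(\sigma)$ in general.

\section{Ramification}

This section fixes notation and recalls the facts about ramification that we use.

\subsection{Notation}

Curves are smooth, projective and geometrically integral, and $g_X$ is the genus
of $X$. The degree of a nonconstant $\phi\in k(X)$ is $[k(X):k(\phi)]$. If
$D(\sigma)$ is finite, then $L_\sigma=k(X)$ for a curve $X$ on which $\sigma$
acts with a fixed point $x\in X(k)$, and $t$ is a uniformizer at $x$ of degree
$D(\sigma)$. Since $k((t))$ and $\kbar$ are linearly disjoint over $k$, passing
to $\kbar$ changes neither $D(\sigma)$ nor $d(\sigma)$.

Conversely, let $\sigma$ have order $p^n$. The theorem of Harbater, Katz and
Gabber (see \cite[\S4]{BCPS}) provides a curve $X$ over $k$ with an automorphism
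$\sigma$ of order $p^n$ fixing a point $x\in X(k)$, such that
$X/\langle\sigma\rangle\simeq\PP^1$, the quotient map is unramified away from
$x$, and $\widehat{\OO}_{X,x}\simeq k[[t]]$ equivariantly. This is the \defi{HKG
curve} of $\sigma$. A uniformizer $t'\in k(X)$ at $x$ gives a conjugate $\sigma'$
of $\sigma$ with $D(\sigma')\le\deg t'$.

\subsection{Depth}

Let $\gamma\ne1$ be an automorphism of a curve, of $p$-power order, that fixes a
rational point $y$. Its \defi{depth} at $y$ is
$i_y(\gamma)=\ord_y(\gamma\pi-\pi)-1\ge1$, where $\pi$ is a uniformizer. Then
\begin{equation}
\label{E:depth}
\ord_y(\gamma\phi-\phi)\ \ge\ \max(\ord_y\phi,1)+i_y(\gamma)
\qquad\text{for all $\phi$ regular at $y$.}
\end{equation}
The \defi{break} of a $\Z/p\Z$-cover at a ramified point is the depth of a
generator. For the cover $z^p-z=f$, it is the least pole order of a function
$f-\wp(a)$ at that point, and a pole order prime to $p$ is always the least one.

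\begin{lemma}
\label{L:quotient}
Let $k=\kbar$. Let $H$ be a finite $p$-group of automorphisms of a curve $X$, let
$H'$ be a normal subgroup, and let $\gamma\in H-H'$ fix a point $y$ with
$i_y(\gamma)\ge2$. Then $\gamma$ has depth at least $2$ at the image of $y$ in
$X/H'$. In particular, $X/H'$ is not rational.
\end{lemma}

\begin{proof}
By \cite[IV, Proposition~3]{Se}, the depth on $X/H'$ is the average of the
numbers $i_y(\gamma\gamma')$ for $\gamma'$ in the stabilizer $H'_y$. Each is at
least $1$, and one is at least $2$. On $\PP^1$, a nontrivial automorphism of
$p$-power order is conjugate to a translation, which has depth $1$.
\end{proof}

\subsection{Breaks}
\label{s:breaks}

Let $\sigma\in\Aut(k[[t]])$ have order $p^n$. For $1\le j\le n$, its \defi{lower
break} $b_j$ is the depth of $\sigma^{p^{j-1}}$. The \defi{upper breaks} are
given by $u_1=b_1$ and $b_j-b_{j-1}=p^{j-1}(u_j-u_{j-1})$. It is known that
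$p\nmid b_j$, that $u_j\ge pu_{j-1}$, and that the sequence $u_j=p^{j-1}$ occurs;
see \cite{Lu} or \cite[\S3.4]{BCPS}. The quotient of $\langle\sigma\rangle$ of
order $p^j$ has breaks $u_1,\dots,u_j$, and hence lower breaks $b_1,\dots,b_j$
\cite[IV, Proposition~14]{Se}.

Let $\nu(m)=m-\lfloor m/p\rfloor$ be the number of integers in $[1,m]$ prime to
$p$.

\begin{lemma}
\label{L:nu}
We have $\nu(b_n)\ge\delta_n$, with equality if and only if $\sigma$ has minimal
breaks. In that case $b_j=m_j$ for all $j$.
\end{lemma}

\begin{proof}
We have $u_1\ge1$ and $u_j-u_{j-1}\ge(p-1)p^{j-2}$. Therefore
$b_j\ge1+(p-1)(p+p^3+\dots+p^{2j-3})=m_j$, with equality if and only if
$u_i=p^{i-1}$ for all $i\le j$. Finally, $\nu(m_n)=\delta_n$, and $\nu$ is
strictly increasing on the integers prime to $p$.
\end{proof}

\section{The lower bound}

\begin{proposition}
\label{P:trace}
Let $k=\kbar$. Let $\tau$ be an automorphism of order $p$ of a curve $X$, with a
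fixed point $x$ of depth $m$. Then every $\phi\in k(X)$ with $\tau\phi\ne\phi$
has degree at least $\nu(m)$.
\end{proposition}

\begin{proof}
The functions $\tau^i\phi$ for $0\le i<p$ are distinct, so
$\sum_i(T-\tau^i\phi)^{-1}$ is a nonzero rational function of $T$. Hence there is
$c\in k$ with $c\ne\phi(x)$ such that
\[
\psi=\sum_{i=0}^{p-1}\frac1{c-\tau^i\phi}=(\tau-1)^{p-1}\frac1{c-\phi}
\]
is nonzero. The first expression shows that $\psi$ has at most $p\deg\phi$ poles.
The second, with~\eqref{E:depth}, shows that $\ord_x\psi\ge(p-1)m+1$. Thus
$\deg\phi>m-m/p$. Since $p\nmid m$, the least integer greater than $m-m/p$ is
$\nu(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
We may assume that $k=\kbar$ and that $D(\sigma)$ is finite. Apply
Proposition~\ref{P:trace} to the curve with function field $L_\sigma$, with
$\tau=\sigma^{p^{n-1}}$ and $\phi=t$. This gives $D(\sigma)\ge\nu(b_n)$, and
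Lemma~\ref{L:nu} completes the proof.
\end{proof}

\section{Uniformizers of least degree on Harbater--Katz--Gabber curves}

Let $\sigma$ have order $p^n$ and minimal breaks, let $(X,x)$ be its HKG curve,
and put $\tau=\sigma^{p^{n-1}}$. We prove the following.

\begin{proposition}
\label{P:exist}
If $k=\kbar$, then $k(X)$ contains a uniformizer at $x$ of degree $\delta_n$.
\end{proposition}

For general $k$, the uniformizer found over $\kbar$ is defined over a finite
extension $k'$. So Proposition~\ref{P:exist} and Theorem~\ref{T:main}(a) imply
Theorem~\ref{T:main}(b).

\subsection{The last layer of the tower}

Let $X_j=X/\langle\sigma^{p^j}\rangle$. The cover $X_j\to X_{j-1}$ has one
ramified point, with break $m_j$. The Hurwitz formula and the identity
$e_{j+1}=p^2e_j+p-1$ give, by induction on $j$,
\[
2g_{X_{j-1}}=e_j+1-p^{j-1}.
\]
In particular $X_1\simeq\PP^1$, which settles the case $n=1$. For $n\ge2$, write
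$Y=X_{n-1}$, $g=g_Y$, $e=e_n$, $m=m_n$ and $\delta=\delta_n$, so that
\begin{equation}
\label{E:numerics}
e=2g-1+p^{n-1},\qquad m=pe+1=e+\delta .
\end{equation}
Let $\infty\in Y$ be the image of $x$, and put $A_l=H^0(Y,\OO(l\infty))$. This
space has dimension $l+1-g$ when $l\ge2g-1$.

The cover $X\to Y$ is \'etale over the affine curve $Y-\{\infty\}$, so it has an
equation $y^p-y=f$ with $f$ regular away from $\infty$. Choose such an $f$ of
least pole order. That order is at least $m$. If it were a multiple $pl$ of $p$,
then $l>e>2g$, and we could lower it by subtracting $\wp(a)$ for a suitable
$a\in A_l$. So it is prime to $p$, and therefore equals $m$. Thus
$\ord_xy=-m$.

\begin{remark}
\label{R:overk}
So far $k$ may be any perfect field. If $h\in A_e-A_{e-1}$, then $h/y$ is a
uniformizer at $x$. Its poles lie among the zeros of $y$, so its degree is at
most $m<\frac p{p-1}\delta$.
\end{remark}

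For the rest of this section, $k=\kbar$. To lower the degree from $m$ to
$\delta$, we arrange that $h$ divides $f-\wp(a)$ for a suitable $a$. In every
characteristic we find $h$ and $a$ by deforming a solution of $hq+a^p=0$.

\subsection{Odd characteristic}

Suppose that $p$ is odd and $n\ge2$. Put $j=(p^{n-1}+1)/2$.

\begin{lemma}
\label{L:M}
There are a line bundle $\cM$ on $Y$ with $\cM^2\simeq\OO(e\infty)$ and
$h^0(\cM)=j$, and sections $u,v$ of $\cM$ without common zeros, such that the
zeros of $u$ are simple and different from $\infty$.
\end{lemma}

\begin{proof}
We first recall why $\OO((2g-2)\infty)$ has a square root $\theta$ with
$H^0(\theta)=H^1(\theta)=0$. For $g=0$ this is clear. Otherwise, let
$\Theta\subset\Pic^{g-1}Y$ be the theta divisor. As $p\neq 2$, the theta group of
$\OO(2\Theta)$ acts irreducibly on its sections \cite[\S1, Theorem~2]{Mu1}, so
the translates of $2\Theta$ by $2$-torsion points span $|2\Theta|$. This linear
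system has no base point \cite[\S6]{Mu2}. Hence $\Theta$ contains no coset of the
$2$-torsion subgroup, and some square root lies outside it.

Put $\cM=\theta(j\infty)$. Then $\cM^2\simeq\OO(e\infty)$ by~\eqref{E:numerics}.
Since $h^0(\theta(i\infty))=i$ for all $i\ge0$, and $j\ge2$, there are sections of
$\cM$ vanishing to order exactly $0$ and exactly $1$ at $\infty$. The direct
image of $\theta$ on $X_1\simeq\PP^1$ has no cohomology, so it is a sum of copies
of $\OO(-1)$. The pullback of $\OO(1)$ to $Y$ is $\OO(p^{n-2}\infty)$, so
$\theta(p^{n-2}\infty)$ is globally generated. As $j\ge p^{n-2}$, so is $\cM$.

Choose a section $u_0$ with $u_0(\infty)\ne0$. A general section $v$ has no zero
in common with $u_0$, and $v/u_0$ is unramified at $\infty$, hence separable.
Take $u=u_0+\kappa v$ for general $\kappa\in k$.
\end{proof}

\begin{lemma}
\label{L:factor}
There exist $h,a\in A_e$ and $q\in A_\delta$ with $f=hq+\wp(a)$.
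\end{lemma}

\begin{proof}
Let $Z\subset A_e\times A_\delta\times A_e\times\Aff^1$ be the set of
$(h,q,a,\lambda)$ such that
\[
hq+a^p-\lambda^{p-1}a=\lambda^pf\qquad\text{in }A_m .
\]
It suffices to find a point with $\lambda\ne0$, since then
$(h/\lambda,\,q/\lambda^{p-1},\,a/\lambda)$ is a solution. Every component of $Z$
has dimension at least
\[
2(e+1-g)+(\delta+1-g)+1-(m+1-g)=e+3-2g=2j+1 .
\]
So it suffices to find a point at which $Z_0=Z\cap\{\lambda=0\}$ has dimension at
most $2j$.

Identify $A_e$ with $H^0(\cM^2)$, and let $z_0\in Z_0$ be the point with $h=u^2$,
$a=uv$ and $q=-u^{p-2}v^p$. Consider the following conditions on a point of
$Z_0$: the section $h$ does not vanish at $\infty$; its zeros have multiplicity
at most $2$; and the common zero scheme of $h$ and $a$ has length at most $e/2$.
They are open, and they hold at $z_0$.

Suppose that they hold. Each zero of $h$ is a zero of $a$, because $a^p=-hq$. So
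$h$ has at most $e/2$ distinct zeros. As it has $e$ zeros counted with
multiplicity, its zero divisor is $2E$ with $E$ reduced, and $a$ vanishes on $E$.
There are finitely many square roots $\cM'$ of $\OO(e\infty)$, and the sets
$\{2E:E\in|\cM'|\}$ are closed and pairwise disjoint. Thus $\OO(E)\simeq\cM$ on a
smaller neighborhood of $z_0$. On that neighborhood $(h,a)=(u_1^2,u_1v_1)$ with
$u_1,v_1\in H^0(\cM)$, and $q$ is determined by $h$ and $a$. Its dimension is
therefore at most $2j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:exist} for odd $p$]
Take $h,q,a$ from Lemma~\ref{L:factor}, and replace $y$ by $y-a$, so that
$y^p-y=hq$. This function has pole order $m=e+\delta$, so $h$ has pole order
exactly $e$, and $h/y$ is a uniformizer at $x$. The other zeros of $h/y$ lie over
the zeros of $h$. Over a zero of multiplicity $\mu$ there are $p$ points, one for
each value of $y$ in $\F_p$. At the point with $y=0$ we have
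$\ord y=\ord(hq)\ge\mu$, so $h/y$ does not vanish there. At each of the others it
vanishes to order $\mu$. Hence $\deg(h/y)=1+(p-1)e=\delta$.
\end{proof}

\subsection{Characteristic $2$}

Suppose that $p=2$. Then $m_n=2\delta_n-1$ and $\delta_n=4\delta_{n-1}-2$. The
square root used in Lemma~\ref{L:M} is no longer available, so we use the
function already constructed on $Y$ in its place.

\begin{lemma}
\label{L:diag}
Let $\phi\in k(X)$ have degree $\delta_n$, with $\tau\phi\ne\phi$ and
$\phi(x)=0$. Then $\phi$ is a uniformizer at $x$, and $\cN=\phi^*\OO(1)$
satisfies $\cN\otimes\tau^*\cN\simeq\OO(2\delta_nx)$.
\end{lemma}

\begin{proof}
The pullback of the diagonal under $(\phi,\tau\phi)\colon X\to\PP^1\times\PP^1$
is an effective divisor of degree $2\delta_n$ in the class of
$\cN\otimes\tau^*\cN$. By~\eqref{E:depth}, its multiplicity at $x$ is at least
$\ord_x\phi+2\delta_n-1$.
\end{proof}

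A fractional linear change of $\phi$ arranges that $\phi(x)=0$. So the next lemma
proves Proposition~\ref{P:exist} for $p=2$.

\begin{lemma}
There is $\phi\in k(X)$ of degree $\delta_n$ such that $\tau\phi\ne\phi$ and
$H^1(X,\phi^*\OO(2))=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, take a coordinate on $X\simeq\PP^1$. Let
$n\ge2$. Let $\phi'$ be a function as in the statement on $Y=X_{n-1}$, with
$\phi'(\infty)=0$, and let $\tau'$ be the involution of $Y$ over $X_{n-2}$. Write
$\phi'=u/v$, where $u$ and $v$ are generating sections of $\cM=\phi'^*\OO(1)$.
Put
\[
\cL=\OO(\delta\infty),\qquad \cC=\cL\otimes\cM^{-2},\qquad
V=H^0(\cL)=A_\delta,\qquad W=H^0(\cL\otimes\cM^2).
\]

\emph{Step 1: Two surjections.}
By Lemma~\ref{L:diag} for $Y$, the section $u$ has a simple zero at $\infty$, and
$\cC\simeq\tau'^*(\cM^2(-2\infty))$. The sections $v^2$ and $uv$ span the
restriction of $\cM^2$ to $2\infty$, and $H^1(\cM^2)=0$. Hence $H^1(\cC)=0$.
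Moreover, $u^2$ gives a section $c$ of $\cC$ whose zero scheme $\Delta$ avoids
$\infty$.

The map $(v^2,u^2)\colon\cL^{\oplus2}\to\cL\otimes\cM^2$ is onto with kernel
$\cC$. The restriction $\cL\to\cL|_\Delta$ has kernel $\cM^2$, so
$V\to H^0(\OO_\Delta)$ is onto. The elements of $A_{2\delta}$ vanishing on
$\Delta$ form the space $cW$. Therefore
\begin{equation}
\label{E:onto}
v^2V+u^2V=W\qquad\text{and}\qquad V+cW=A_{2\delta}.
\end{equation}

\emph{Step 2: There exist $h,q,a\in V$ such that}
\begin{equation}
\label{E:goal}
hq+a^2+a=f\qquad\text{and}\qquad hV+qV+V=A_{2\delta}.
\end{equation}
Write $\mathbf 1$ for the constant function $1\in V$. Consider the following
equations for $(h_1,q_1,a_1,r,\lambda)\in V^3\times W\times\Aff^1$:
\begin{align*}
v^2h_1+u^2q_1+uv\,\mathbf 1&=\lambda r &&\text{in } W,\\
h_1q_1+a_1^2+a_1+f&=cr &&\text{in } A_{2\delta}.
\end{align*}
They have a solution with $\lambda=0$. Indeed, the first can be solved
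by~\eqref{E:onto}. The Artin--Schreier equation $a_1^2+a_1=f+h_1q_1$ can then be
solved on the finite scheme $\Delta$, its solution lifts to $V$, and this
determines $r$.

At this solution, the differential with respect to $(h_1,q_1,a_1,r)$ is
\[
(\dot h,\dot q,\dot a,\dot r)\longmapsto
(v^2\dot h+u^2\dot q,\ q_1\dot h+h_1\dot q+\dot a+c\dot r),
\]
which is onto by~\eqref{E:onto}. So the solution scheme is smooth over the
$\lambda$-line there, and every neighborhood of our solution contains points with
$\lambda\ne0$. The condition
$(cu^2+\lambda h_1)V+(cv^2+\lambda q_1)V+V=A_{2\delta}$ is open, and it holds for
$\lambda=0$ by~\eqref{E:onto}. Choose a solution with $\lambda\ne0$ that
satisfies it, and put
\[
h=h_1+cu^2/\lambda,\qquad q=q_1+cv^2/\lambda,\qquad a=a_1+cuv/\lambda .
\]
In $hq+a^2+a$ the terms in $\lambda^{-2}$ cancel, and the terms in $\lambda^{-1}$
add up to $cr$. This proves~\eqref{E:goal}.

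\emph{Step 3: The function $\phi$.}
We have $h\ne0$, since $f\notin\wp(k(Y))$. So $\phi=h/(y+a)$ generates $k(X)$
over $k(Y)$, and $q\phi^2+\phi+h=0$. By~\eqref{E:goal}, the sections
$q,\mathbf 1,h$ of $\cL$ have no common zero. Hence the divisor
$X'\subset Y\times\PP^1$ of the section $qT_1^2+\mathbf 1\,T_0T_1+hT_0^2$ of
$\cL\boxtimes\OO(2)$ contains no fiber over $Y$. It is thus integral, with
normalization $X$, and $\deg\phi=\deg\cL=\delta$.

The direct image $\mathcal E$ of $\OO_{X'}(2)$ on $Y$ is the cokernel of
$(q,\mathbf 1,h)\colon\cL^{-1}\to\OO^{\oplus3}$. The Koszul complex of these
three sections gives an exact sequence
\[
0\longrightarrow\mathcal E\longrightarrow\cL^{\oplus3}
\longrightarrow\cL^2\longrightarrow0 .
\]
The last map is onto on global sections by~\eqref{E:goal}, and $H^1(\cL)=0$. So
$H^1(X',\OO_{X'}(2))=H^1(Y,\mathcal E)=0$. As $X\to X'$ is finite and birational,
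$H^1(X,\phi^*\OO(2))$ is a quotient of this group.
\end{proof}

\section{Automorphisms of order $p^2$}

Here $k$ is any perfect field of characteristic $p$. The polynomial
$C(A,B)=A^{p-1}B+\dots+AB^{p-1}$ satisfies
\begin{equation}
\label{E:cocycle}
C(A,B)+C(A',B')+C(A+B,A'+B')=C(A,A')+C(B,B')+C(A+A',B+B'),
\end{equation}
since both sides equal $((A+B+A'+B')^p-A^p-B^p-A'^p-B'^p)/p$. Taking $B'=0$ and
$A'=1$, we get
\begin{equation}
\label{E:cocycle1}
C(A+1,B)-C(A,B)=C(A+B,1)-C(A,1).
\end{equation}
Telescoping gives $\sum_{i=0}^{p-1}C(A+i,1)\equiv-1\pmod p$.

\begin{proof}[Proof of Theorem~\ref{T:p2}]
(a) Consider the curve
\begin{equation}
\label{E:curve}
\wp(z)=C(w,\xi)+c\,\xi^{p-1}=w^{p-1}g_c(w),\qquad\text{where }\xi=\wp(w).
\end{equation}
By~\eqref{E:cocycle1}, it has the automorphism
\begin{equation}
\label{E:action}
w\longmapsto w+1,\qquad z\longmapsto z+C(w,1).
\end{equation}
Its $p$th power is $(w,z)\mapsto(w,z-1)$, so its order is $p^2$. The right side
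of~\eqref{E:curve} has degree $m_2=p^2-p+1$. Thus there is one point above
$w=\infty$, where $\ord w=-p$ and $\ord z=-m_2$, and the breaks there are
minimal. The function $t=w^{p-1}/z$ is a uniformizer at this point. Substituting
$z=w^{p-1}/t$ in~\eqref{E:curve} gives the equation for $w$ in the theorem, whose
Newton polygon shows that exactly one root has negative valuation. The
automorphism~\eqref{E:action} sends $t$ to $\rho_c(t)$. Finally,
$D(\rho_c)\le[k(t,w):k(t)]\le(p-1)^2+1$, and Theorem~\ref{T:main}(a) gives
equality.

(b) As in the treatment of order $p$ in \cite{Kl} and \cite[\S2.4]{BCPS}, we
normalize generators on which $\sigma$ acts in a standard way. Let $K=k((t))$,
and let $E$ and $F$ be the fixed fields of $\sigma^p$ and $\sigma$. Since $E/F$
has break $1$, there is $w\in E$ with a simple pole and $\sigma w=w+1$. Then
$F=k((\xi^{-1}))$ with $\xi=\wp(w)$. The trace of $C(w,1)$ from $K$ to $F$ is
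$0$, so there is $z\in K$ with $\sigma z=z+C(w,1)$. By~\eqref{E:cocycle1}, the
element $r=\wp(z)-C(w,\xi)$ lies in $F$. Call such a pair $(w,z)$
\defi{admissible} if $\deg_\xi r\le p-1$, and then let $c(w,z)$ be the
coefficient of $\xi^{p-1}$ in $r$.

Admissible pairs exist. By adding an element of $F$ to $z$, we can make
$l=\deg_\xi r$ either at most $0$ or prime to $p$. Suppose that $l>p$, and let
$\kappa$ be the leading coefficient of $r$. Then
$\wp(z-\kappa^{1/p}w^l)\in E$ has leading term $-l\kappa\,w^{p(l-1)+1}$. So $K/E$
has break $p(l-1)+1>m_2$, a contradiction.

By~\eqref{E:cocycle1}, the other pairs are $w'=w+\epsilon$ and
$z'=z+C(w,\epsilon)+\zeta$, where $\epsilon\in k[[\xi^{-1}]]$ and $\zeta\in F$.
Put $\eta=\wp(\epsilon)$. Then $\xi'=\xi+\eta$, and \eqref{E:cocycle} gives
\begin{equation}
\label{E:change}
r'=r+C(\xi,\eta)-C(\epsilon,\eta)+\wp(\zeta).
\end{equation}
If $(w,z)$ is admissible, then $(w',z')$ is admissible if and only if
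$\zeta\in k[[\xi^{-1}]]$. In that case $c(w',z')=c(w,z)+\wp(\epsilon_0)$, where
$\epsilon_0$ is the constant term of $\epsilon$. So the class of $c(w,z)$ in
$k/\wp(k)$ is a conjugacy invariant of $\sigma$, and each of its representatives
occurs. For $\rho_c$ it is the class of $c$.

It remains to show that $\sigma$ is conjugate to $\rho_c$ for $c=c(w,z)$. Note
that $\wp$ is bijective on $\xi^{-1}k[[\xi^{-1}]]$. Suppose that $r-c\xi^{p-1}$
has leading term $\kappa\xi^i$ with $0\le i\le p-2$. Take $\zeta=0$, and take
$\epsilon\in\xi^{-1}k[[\xi^{-1}]]$ with $\eta=-\kappa\xi^{i-p+1}$.
By~\eqref{E:change}, $r'-c\xi'^{\,p-1}$ has degree less than $i$. After finitely
many such steps the degree is negative, and a choice of $\zeta$ then gives
$r=c\xi^{p-1}$. Now $(w,z)$ satisfies~\eqref{E:curve}, and $\sigma$ acts
by~\eqref{E:action}. So $w^{p-1}/z$ is a uniformizer of $K$ on which $\sigma$
acts through the series $\rho_c$.

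(c) Since $\delta_n>\delta_2$ for $n>2$, this follows from (b) and
Theorem~\ref{T:main}(a).
\end{proof}

\section{Series in an Artin--Schreier extension}

In this section we prove Theorem~\ref{T:AS}. We need a theorem of Valentini and
Madan \cite[Theorems~6 and~7]{VM}, which is also recalled in \cite[\S2.2]{DGLMS}.
Let $Z$ be a curve of genus at least $2$ over $\kbar$, and let $Z\to\PP^1$ be a
$\Z/p\Z$-cover whose group is not normal in $\Aut(Z)$. The theorem says that $Z$
is birational to one of the curves
\begin{equation}
\label{E:VM}
z^p-z=\frac a{w^p-w},\qquad
z^p-z=\frac1{w^\lambda}\quad(\lambda\mid p+1),\qquad
z^3-z=\frac{\sqrt{-1}}{w(w-1)}\quad(p=3).
\end{equation}

\begin{lemma}
\label{L:two}
Let $k=\kbar$. Let $H$ and $H'$ be distinct subgroups of order $p$ of $\Aut(Z)$,
such that $Z/H$ and $Z/H'$ are rational. Then either $Z\to Z/H$ has exactly one
branch point, or all its breaks are $1$.
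\end{lemma}

\begin{proof}
If a $\Z/p\Z$-cover of $\PP^1$ has breaks $\beta_1,\dots,\beta_r$, then its genus
is $\frac{p-1}2(\sum(\beta_i+1)-2)$, and by the Deuring--Shafarevich formula its
$p$-rank is $(p-1)(r-1)$. So the assertion is that $Z$ has $p$-rank $0$ or is
ordinary. This holds if $g_Z\le1$, and, by the same formulas, for the
curves~\eqref{E:VM}. In the remaining case $H$ is normal in $\Aut(Z)$. Then $H$
and $H'$ commute, and Lemma~\ref{L:quotient}, applied to $H'\subset HH'$, shows
that all the breaks are $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AS}]
Let $m=b_n\ge3$. It suffices to prove that
\begin{equation}
\label{E:enough}
\nu(m)\le p .
\end{equation}
Indeed, Lemma~\ref{L:nu} then gives $(p-1)^2+1\le\delta_n\le\nu(m)\le p$. So
$p=n=2$, the breaks are minimal, and Theorem~\ref{T:p2}(b) applies.

To prove~\eqref{E:enough} we may assume that $k=\kbar$. Put $t_i=\sigma^i(t)$,
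$L_j=k(t_0,\dots,t_j)$ and $L=L_\sigma=k(X)$, and let $x\in X$ be the fixed point
given by the $t$-adic valuation. If $g_X\le1$, then there is a uniformizer of
degree at most $2$ at $x$, and \eqref{E:enough} follows from
Proposition~\ref{P:trace}. So assume that $g_X\ge2$. Then $\Aut(X)$ is finite.

\emph{Step 1: $L/k(t)$ is Galois, and its group $U$ is a $p$-group.}
The argument is borrowed from the theory of arc-transitive graphs. Each
$L_j/L_{j-1}$ is a base change of $k(t_{j-1},t_j)/k(t_{j-1})$, so it is trivial
or cyclic of degree $p$. If it is trivial, then $L_{j-1}$ is stable under
$\sigma$ and equals $L$. Let $N\ge1$ be minimal with $L_N=L$, and let $\alpha$
generate $\Gal(L/L_{N-1})$. For $1\le i\le N$, the automorphism
$\alpha_i=\sigma^{i-N}\alpha\sigma^{N-i}$ fixes $t_0,\dots,t_{i-1}$ and moves
$t_i$. By descending induction, the fixed field of
$\langle\alpha_i,\dots,\alpha_N\rangle$ is $L_{i-1}$. The case $i=1$ is the
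claim.

Let $Z$ be the curve with function field $L_1$. The group $\Gal(L/L_1)$ has index
$p$ in both $U$ and $\sigma U\sigma^{-1}$, so it is normal in both. Thus
$t_0,t_1\colon Z\to\PP^1$ are two $\Z/p\Z$-covers with distinct groups.

\emph{Step 2: The cover $t_0\colon Z\to\PP^1$ has exactly one branch point $P$.}
Let $J=\langle U,\sigma\rangle$, and let $S$ be a Sylow $p$-subgroup of $J$
containing $U$. Some $J$-conjugate $\tau$ of $\sigma^{p^{n-1}}$ lies in $S$. It
has depth $m$ at a point $x'$ of the orbit $Jx$. There is a chain of subgroups
from $U$ to $S$, each normal in the next, and the quotient of $X$ by each of them
is rational. Going down this chain with Lemma~\ref{L:quotient}, we find that
$\tau\in U$.

So $\tau$ fixes $t_0$, but it does not fix every $t_i$. After conjugating $\tau$
by a power of $\sigma$, and moving $x'$ accordingly, we may assume that it fixes
$t_0$ and moves $t_1$. By Lemma~\ref{L:quotient}, the cover
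$t_0\colon Z\to\PP^1$ has break at least $2$ at the image of $x'$. Now apply
Lemma~\ref{L:two}.

\emph{Step 3: The stabilizer $U_{x'}$ has order at most $p$.}
Let automorphisms act on points so that $t_1(y)=t_0(\sigma^{-1}y)$. At a point
$y\in X$, the functions $t_0$ and $t_1$ have ramification indices $|U_y|$ and
$|U_{\sigma^{-1}y}|$. Both factor through $Z$. Therefore
\[
|U_y|\le|U_{\sigma^{-1}y}|\ \text{ if } t_0(y)\ne P,
\qquad
|U_y|\le p\,|U_{\sigma^{-1}y}|\ \text{ if } t_0(y)=P .
\]
Every element of $J$ is a product of elements of $U\cup\{\sigma\}$. So there is a
sequence $x=y_0,y_1,\dots,y_l$ with $y_{i+1}\in\sigma Uy_i$ and $y_l\in Ux'$. In
a shortest such sequence the orbits $Uy_i$ are distinct, so at most one $y_i$
lies over $P$. Since $t$ is a uniformizer at $x$, we have $U_x=1$. Hence
$|U_{x'}|\le p$.

\emph{Step 4: Conclusion.}
We now have $U_{x'}=\langle\tau\rangle$, so $X\to Z$ is unramified at $x'$. Thus
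$\tau$ acts on $Z$ with a fixed point of depth $m$. It moves $t_1$, which has
degree $p$ on $Z$. Proposition~\ref{P:trace} gives~\eqref{E:enough}.
\end{proof}

\section{An automorphism of order $9$}

Here $k=\F_3$. Let $\Phi(t,s)=(s-t)^2-(s+t)(s+t-st)^3$. This polynomial is
symmetric, and has degree $4$ in each variable.

\begin{proof}[Proof of Theorem~\ref{T:nine}]
\emph{Step 1: The series.}
Substituting $s=t+t^2\eta$ turns $\Phi=0$ into
$\eta^2=(1-t\eta)(1+t-t\eta+t^2\eta)^3$. By Hensel's lemma there is a unique
solution with $\eta(0)=1$. One computes successively
\begin{align*}
\sigma(t)&=t+t^2+t^3-t^4+t^6+O(t^8),\\
(\sigma-1)^2t&=-t^3-t^5-t^6+O(t^8),\\
\sigma^3(t)-t=(\sigma-1)^3t&=-t^8+O(t^9).
\end{align*}
In particular, $\sigma^3\ne1$.

\emph{Step 2: The field $L_1=\F_3(t,\sigma(t))$.}
On the curve $z^3-z=w^3h$, where $h=w^2-1$, put
\[
t=\frac hz,\qquad s=-\frac h{z+1}.
\]
Then $st=-h(s+t)$, $\ s-t=(z-1)(s+t)$ and $w^3(s+t)=z-1$. These identities give
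$\Phi(t,s)=0$ and $\F_3(t,s)=\F_3(w,z)$. The zeros of $t$ are the four points
$(\pm1,\pm1)$, and they are simple. At $(1,1)$ we have $s=t+t^2+\cdots$. So the
expansion at this point identifies $\F_3(w,z)$ with $L_1$, and $d(\sigma)=4$. The
involution $\iota\colon(w,z)\mapsto(-w,-z-1)$ exchanges $t$ and $s$.

\emph{Step 3: The Galois closure of $L_1$ over $\F_3(t)$.}
We have $L_1=\F_3(t,w)$ and
\begin{equation}
\label{E:relations}
tz=h,\qquad w^3t=z^2-1,\qquad w^3t^3=h^2-t^2 .
\end{equation}
By the last relation, the minimal polynomial of $w$ is $T^4-t^3T^3+T^2+b$, where
$b=1-t^2$. Its resolvent cubic is
\[
T^3-T^2-bT+b^4=(T-b)^3-(T-b)^2+(t^4-t^2)^2 .
\]
The roots of this cubic are the elements $b-(t^4-t^2)/y_0$ with
$\wp(y_0)=t^4-t^2$, and they generate a cyclic cubic extension of $\F_3(t)$. So
the quartic has Galois group $A_4$ and splitting field $\Omega=L_1(y_0)$, of
degree $12$.

The relations~\eqref{E:relations} give
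\[
\wp(w^2t^2)=h^4+t^4+t^2+whz-wt,\qquad
\wp(wz)=w^6h+whz,\qquad
\wp(wt)=h^2-t^2-wt .
\]
Since $h^3=w^6-1$, it follows that
\[
\wp(w^2t^2-wz-wt)=(t^4-t^2)-(w^4-w^2).
\]
Thus $\Omega=L_1(y)$, where $\wp(y)=w^4-w^2$.

\emph{Step 4: The order of $\sigma$.}
The function $w^4-w^2$ is fixed by $\iota$. Hence $\Omega$ is also the Galois
closure of $L_1$ over $\F_3(s)$. The same function vanishes at $(1,1)$, so
$\Omega\subset\F_3((t))$. As $\Phi$ is symmetric, $\Omega$ is the splitting field
in $\F_3((t))$ both of $\Phi(t,T)$ over $\F_3(t)$ and of $\Phi(s,T)$ over
$\F_3(s)$. The automorphism $\sigma$ carries the first of these fields to the
second, so $\sigma(\Omega)=\Omega$.

A function field in one variable over a finite field has only finitely many
automorphisms. So $\sigma$ has finite order, and the order is a power of $3$
because $\sigma(t)=t+O(t^2)$. Also $L_1\subseteq L_\sigma\subseteq\Omega$, so
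$D(\sigma)$ is $4$ or $12$. Since $\delta_3=41$, Theorem~\ref{T:main}(a) shows
that the order is at most $9$. By Step~1 it equals $9$. Then
$D(\sigma)\ge\delta_2=5$, so $D(\sigma)=12$.
\end{proof}

\begin{remark}
The equations $y^3-y=w(w^3-w)$ and $z^3-z=w^2(w^3-w)$ for $\Omega$ are those of
the Deligne--Lusztig curve of the smallest Ree group ${}^2G_2(3)$. We found the
example by looking for a subgroup $A_4$ of this group that meets its conjugate by
an element of order $9$ in a subgroup of order $3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKP} E.~Ballico, C.~Keem and S.~Park, \emph{Double covering of curves},
Proc. Amer. Math. Soc. \textbf{132} (2004), 3153--3158.

\bibitem{BCPS} F.~M.~Bleher, T.~Chinburg, B.~Poonen and P.~Symonds,
\emph{Automorphisms of Harbater--Katz--Gabber curves}, Math. Ann. \textbf{368}
(2017), 811--836.

\bibitem{BCT} J.~Byszewski, G.~Cornelissen and D.~Tijsma, \emph{Automata and
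finite order elements in the Nottingham group}, J. Algebra \textbf{602} (2022),
484--554.

\bibitem{CS} T.~Chinburg and P.~Symonds, \emph{An element of order $4$ in the
Nottingham group at the prime $2$}, arXiv:1009.5135.

\bibitem{DGLMS} J.~Duque-Rosero, H.~Goodson, E.~Lorenzo Garc\'ia, B.~Malmskog and
R.~Scheidler, \emph{On invariants of Artin--Schreier curves}, arXiv:2401.08843.

\bibitem{Ha} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra
\textbf{8} (1980), 1095--1122.

\bibitem{Ka} N.~M.~Katz, \emph{Local-to-global extensions of representations of
fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986), 69--106.

\bibitem{Kl} B.~Klopsch, \emph{Automorphisms of the Nottingham group}, J. Algebra
\textbf{223} (2000), 37--56.

\bibitem{Lu} J.~Lubin, \emph{Torsion in the Nottingham group}, Bull. Lond. Math.
Soc. \textbf{43} (2011), 547--560.

\bibitem{Mu1} D.~Mumford, \emph{On the equations defining abelian varieties.~I},
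Invent. Math. \textbf{1} (1966), 287--354.

\bibitem{Mu2} D.~Mumford, \emph{Abelian varieties}, Oxford University Press,
1970.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics
\textbf{67}, Springer, 1979.

\bibitem{VM} R.~C.~Valentini and M.~L.~Madan, \emph{A Hauptsatz of L.~E.~Dickson
and Artin--Schreier extensions}, J. Reine Angew. Math. \textbf{318} (1980),
156--177.

\end{thebibliography}

\end{document}
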